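\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hmargin=1.4in, vmargin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\p}[1]{\bigskip\noindent\emph{#1.}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\PP}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\Aut}{Aut}

\title[Fourth powers of primitive elements]{The subgroup generated by fourth powers of primitive elements in a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanov proved that a free group of finite rank becomes finite when all fourth powers are killed. We prove that in every rank at least three it is enough to kill the fourth powers of the primitive elements. This settles the extrinsic primitive torsion problem of Bou-Rabee and Hooper for exponent four.
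\end{abstract}

\maketitle

\section{Introduction}

Burnside asked whether a finitely generated group of exponent $k$ must be finite \cite{Burnside}. Sanov showed that it must be when $k=4$ \cite{Sanov}. Bou-Rabee and Hooper posed a version of Burnside's question, the \emph{extrinsic primitive torsion problem}, in which the relation $w^k=1$ is imposed only when $w$ is primitive, that is, belongs to some basis of the free group $F_n$ \cite[Question 1]{BH}. They proved that for $n=2$ the resulting group is finite exactly when $k\le 3$. Dlugie has since found these two-generator groups inside Coxeter's quotients of the four-strand braid group \cite{Dlugie}. In higher rank the group is infinite whenever the free Burnside group is, and also for the exponents arising in work of Malestein and Putman \cite{MP}. For exponent $4$, Sanov's theorem and the case $n=2$ point in opposite directions. Do the fourth powers of primitive elements generate a subgroup of finite index in $F_n$ when $n\ge 3$?

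Let $\PP_n$ be the subgroup of $F_n$ generated by these fourth powers. It is the smallest characteristic subgroup that contains the fourth power of a basis element. Set
\[
G_n:=F_n/\PP_n.
\]

\begin{theorem}[\textbf{Finiteness of $G_n$}]
\label{thm:main}
For every $n\ge 3$, the group $G_n$ is a finite $2$-group.
\end{theorem}

Bou-Rabee and Hooper ask whether every quotient of $G_n$ is finite, virtually nilpotent, virtually solvable, or finitely presented. For $n\ge3$, Theorem~\ref{thm:main} answers all four questions. To our knowledge, none of them was previously settled for exponent $4$ in any such rank. Our proof uses neither Sanov's theorem nor machine computation. It does not determine the order of $G_n$, or whether $G_n$ has exponent $4$.

The theorem fails for $n=2$, as shown in \cite{BH}. To see why, let a basis $x,y$ act on the quaternions by $w\mapsto \mathbf{i}w$ and $w\mapsto \mathbf{j}w+1$. Every primitive element then acts with order $4$, since its linear part has square $-1$. However, $x^2y^2$ acts as a nontrivial translation.

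The example also shows why Sanov's argument does not apply. To adjoin a generator $x$ to a finite group $H$, he first adjoins $x^2$, using the relations $(x^2h)^4=1$ for all $h\in H$. The word $x^2h$ need not be primitive. What survives in $G_n$ is the family of relations $(xh)^4=1$, and we analyze these by means of an action on a tree. One outcome is the following solvable counterpart of Sanov's passage from $x^2$ to $x$. We write $D^{(j)}$ for the $j$th derived subgroup of a group $D$.

\begin{theorem}[\textbf{A criterion for solvability}]
\label{thm:criterion}
Let $G$ be generated by a solvable subgroup $H$ and an element $x$ such that $(xh)^4=1$ for all $h\in H$. Let $D=\langle H,x^2\rangle$. If $D^{(j)}$ commutes with $x^{-1}D^{(j)}x$ for some $j$, then $G$ is solvable. In particular, $G$ is solvable whenever $D$ is.
\end{theorem}

We give two applications of Theorem~\ref{thm:main}. For a finite index subgroup $R\le F_n$, Farb and Hensel defined the \emph{primitive homology} $H_1^{\mathrm{prim}}(R;\Z)\le H_1(R;\Z)$ as the span of those powers of primitive elements that lie in $R$ \cite{FH}. Malestein and Putman showed that for every $n\ge2$ it can have infinite index \cite{MP}. For covers of exponent $4$ we obtain the opposite conclusion.

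\begin{corollary}
\label{cor:homology}
Let $n\ge3$, and let $R$ be the kernel of a homomorphism from $F_n$ to a group of exponent dividing $4$. Then $H_1^{\mathrm{prim}}(R;\Z)$ has finite index in $H_1(R;\Z)$, and this index is a power of $2$.
\end{corollary}

The second application concerns Poizat's problem of whether a connected stable group that satisfies $x^k=1$ generically satisfies it identically. Work of Wagner and Jaber gives a positive answer for solvable-by-finite groups \cite{Wagner,Jaber}. Borovik, Burdges and Cherlin gave one for groups of finite Morley rank when $k$ is a power of $2$ \cite{BBC}. For $k=4$ neither hypothesis is needed.

\begin{corollary}
\label{cor:stable}
A connected stable group whose generic elements satisfy $x^4=1$ is nilpotent and has exponent dividing $4$.
\end{corollary}

\p{Outline}
In Section~\ref{sec:tree}, we construct a tree from the relations $(xh)^4=1$ and find three families of elements that act trivially on it. This leads to Theorem~\ref{thm:criterion}. In Section~\ref{sec:small}, we describe $G_2$ and show that $G_3$ is solvable. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main}. The inductive step shows that the deepest commutators of a free factor of rank $n-1$ have nilpotent normal closures. The base case needs a further argument to rule out odd torsion. In Section~\ref{sec:applications}, we deduce the two corollaries.

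\section{Cosets of exponent four}
\label{sec:tree}

We write $[a,b]=aba^{-1}b^{-1}$, and longer commutators are left-normed. The lower central series of a group $G$ is $G=\gamma_1(G)\ge\gamma_2(G)\ge\cdots$. Two subgroups are said to commute if they do so elementwise.

\subsection{The universal group and its tree}

For any group $H$, let
\[
L=L(H):=\big(H*\langle x\rangle\big)\big/\big\langle\!\big\langle (xh)^4 : h\in H\big\rangle\!\big\rangle .
\]
Let $L^+$ be the subgroup of index $2$ consisting of the elements with even exponent sum in $x$. Since $x^4=1$ in $L$, for $h\in H$ and $j\in\Z/4\Z$ we may set
\[
h_j:=x^jhx^{-j},\qquad H_j:=x^jHx^{-j},\qquad c:=x^2,\qquad q_h:=h_3h_0.
\]
We will use four subgroups of $L^+$:
\[
B:=\langle H_0,H_3\rangle,\quad A:=xBx^{-1}=\langle H_0,H_1\rangle,\quad D:=\langle H_0,c\rangle,\quad Q:=\langle q_h : h\in H\rangle .
\]

\begin{lemma}
\label{lem:amalgam}
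The group $H$ embeds in $L$, and we have
\[
B=H_0*H_3\qquad\text{and}\qquad L^+=B*_Q\big(Q\rtimes\langle c\rangle\big).
\]
Each of $H_0$ and $H_3$ acts simply transitively on $B/Q$.
\end{lemma}

\begin{proof}
We first work in $H*\langle x\rangle$, with $H_3=x^{-1}Hx$. Its even subgroup is $H_0*H_3*\langle c\rangle$. The odd element $xh$ commutes with $(xh)^4$, so the relators have the same normal closure in the even subgroup as in the whole group. Since $(xh)^2=cq_h$, the group $L^+$ is the quotient of $H_0*H_3*\langle c\rangle$ by the relations
\begin{equation}
\label{eq:presentation}
c^2=1,\qquad cq_hc^{-1}=q_h^{-1}\quad (h\in H).
\end{equation}

Let $H_0*H_3$ act on the set $H$ by $u_0\cdot h=uh$ and $u_3\cdot h=hu^{-1}$. Both factors act simply transitively. The stabilizer of $1$ therefore acts freely on the Bass--Serre tree of $H_0*H_3$, and the quotient graph has two vertices joined by edges indexed by $H$. Reading off its fundamental group, we see that the stabilizer is free with basis $\{q_h: h\ne1\}$. Inverting this basis defines an automorphism whose square is the identity. Hence (\ref{eq:presentation}) presents the stated amalgam.
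\end{proof}

Let $T$ be the Bass--Serre tree of this amalgam, with each vertex of type $Q\rtimes\langle c\rangle$ regarded as the midpoint of an edge. Thus $T$ has vertex set $L^+/B$ and oriented edge set $L^+/Q$. Let $o$ be the base vertex, and let $e$ be the base edge, which runs from $o$ to $co$. The element $c$ reverses $e$. The group $H_0$ acts simply transitively on the edges at $o$, and $H_1=cH_3c$ does so on the edges at $co$.

It follows that the natural maps to $T$ from the Bass--Serre trees of $H_0*H_1$ and $H_0*\langle c\rangle$ are coverings, and hence homeomorphisms. We record the consequences.
\begin{itemize}
\item[(T1)] The group $A$ acts simply transitively on the unoriented edges of $T$.
\item[(T2)] We have $D=H_0*\langle c\rangle$, and $D$ acts simply transitively on the oriented edges of $T$.
\end{itemize}

Let $Y$ be the kernel of the action of $L^+$ on $T$, and let $Y^*:=xYx^{-1}$. Equivalently, $Y$ and $Y^*$ are the largest normal subgroups of $L^+$ contained in $B$ and in $A$, respectively.

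\begin{lemma}
\label{lem:commute}
The subgroups $Y$ and $Y^*$ commute.
\end{lemma}

\begin{proof}
Both are normal in $L^+$, and $Y\cap Y^*\le Y\cap A=1$ by (T1).
\end{proof}

\subsection{Coordinates on the tree}

We next describe the action of $B$ on $T$ by a transducer. This point of view comes from the theory of groups acting on products of trees; see Wise \cite{Wise} and Glasner--Mozes \cite{GM}.

By a \emph{path} we mean an infinite edge path in $T$, with backtracking allowed. Let $\Omega=H^{\N}$ be the set of sequences $a=(a(1),a(2),\dots)$ in $H$. Let $p_0(a)$ be the path from $o$ whose unoriented edges are
\[
a(1)_0\,e,\qquad a(1)_0\,a(2)_1\,e,\qquad a(1)_0\,a(2)_1\,a(3)_0\,e,\qquad\dots
\]
Define the path $p_1(a)$ from $co$ in the same way, with the subscripts $0$ and $1$ exchanged. The maps $p_0$ and $p_1$ are bijections from $\Omega$ to the sets of paths from $o$ and from $co$. We let $B$ act on $\Omega$ through $p_0$. An element of $B$ that acts trivially on $\Omega$ lies in $Y$.

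For $u\in H$, let $\lambda_u\colon\Omega\to\Omega$ multiply the first coordinate on the left by $u$.

\begin{lemma}
\label{lem:theta}
There is a bijection $\theta\colon\Omega\to\Omega$ such that $c\,p_0(a)=p_1(\theta a)$. For each $m$ and each sign, $(\theta^{\pm1}a)(m)$ is the conjugate of $a(m)^{-1}$ by a fixed word in $a(1),\dots,a(m-1)$. The elements $u_0$ and $u_3$ act on $\Omega$ as $\lambda_u$ and $\theta^{-1}\lambda_u\theta$, respectively.
\end{lemma}

\begin{proof}
The bijection exists because $c$ exchanges $o$ and $co$. For $h\in H$, the element $c(h):=(xh)^2=cq_h$ is an involution that reverses $e$. Expanding both sides gives
\[
k_1\,c(k^{-1}h)=c(h)\,(h^{-1}k^{-1}h)_0\qquad (h,k\in H).
\]
Replacing $k$ by $hk^{-1}h^{-1}$ yields the first identity below. Moving each involution to the other side yields the second:
\[
c(h)\,k_0=(hk^{-1}h^{-1})_1\,c(hk),\qquad c(h)\,k_1=(h^{-1}k^{-1}h)_0\,c(k^{-1}h).
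\]
Use these to move $c=c(1)$ to the right across the word $a(1)_0\,a(2)_1\cdots$. Each letter is replaced by a conjugate of its inverse, and the conjugator is a word in the earlier letters. The involution left at the end preserves the unoriented edge $e$. This gives the form of $\theta$. Solving for the coordinates one at a time gives the form of $\theta^{-1}$.

Finally, $u_0\,p_0(a)=p_0(\lambda_ua)$ and $u_1\,p_1(a)=p_1(\lambda_ua)$, and $u_3=cu_1c$.
\end{proof}

\subsection{Elements that act trivially}

\begin{proposition}
\label{prop:central}
If $w$ is central in $H$, then $w_3w_0\in Y$ and $w_0w_1\in Y^*$.
\end{proposition}

\begin{proof}
Multiplying $a(1)$ by $w$ changes each conjugator in Lemma~\ref{lem:theta} by a central factor. Hence $\theta\lambda_w=\lambda_w^{-1}\theta$, and $w_3w_0$ acts trivially on $\Omega$. Conjugating by $x$ gives the second statement.
\end{proof}

For $H=\Z$, the resulting commutation relations are familiar from the Dicks--Leary presentation of the Bestvina--Brady group of a square \cite{DL}.

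\begin{proposition}
\label{prop:mixed}
Suppose that $H$ is nilpotent of class at most $r$. If $b\in\gamma_r(B)$ lies in the kernel of the natural map $H_0*H_3\to H_0\times H_3$, then $b\in Y$.
\end{proposition}

\begin{proof}
The maps $\Omega\to H$ form a nilpotent group of class at most $r$ under pointwise multiplication. Let $\W$ be the subgroup generated by the constant maps and the coordinate maps $\pi_m(a)=a(m)$. Let $\J$ be the normal closure in $\W$ of the constants and the $\pi_m$ with $m\ge2$. By Lemma~\ref{lem:theta}, precomposition with $\theta^{\pm1}$ or $\lambda_u$ is an automorphism of $\W$ that preserves $\J$.

The map $\lambda_u$ acts trivially on $\W/\J$ and fixes the normal generators of $\J$. It therefore acts trivially on $\J/[\J,\J]$, and so does $\theta^{-1}\lambda_u\theta$. Thus $B$ acts trivially on $\J/[\J,\J]$, and hence on every quotient $\gamma_j(\J)/\gamma_{j+1}(\J)$.

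Kaloujnine's theorem says that a group of automorphisms acting trivially on the factors of a series of normal subgroups of length $r$ is nilpotent of class at most $r-1$ \cite{Kal}. So $\gamma_r(B)$ acts trivially on $\J$. In particular, $b$ preserves $a(m)$ for all $m\ge2$.

On the first coordinate, $u_0$ acts by $a(1)\mapsto ua(1)$ and $u_3$ acts by $a(1)\mapsto a(1)u^{-1}$. This action factors through $H_0\times H_3$, so $b$ preserves $a(1)$ as well.
\end{proof}

Now let $V$ be an abelian normal subgroup of $H$. Let $K$ be the normal closure of $V$ in $L$, let $K_B$ be the normal closure of $V_0\cup V_3$ in $B$, and let $K_D$ be the normal closure of $V_0$ in $D$.

\begin{proposition}
\label{prop:abelian}
With this notation, we have that
\begin{enumerate}
\item $[K_B,K_B]\le Y$;
\item $[K,K]\le DY$.
\end{enumerate}
\end{proposition}

\begin{proof}
We call the cosets of $V^{\N}$ in $\Omega=H^{\N}$ \emph{fibers}. A \emph{shift} is a map $a\mapsto t(a)a$, where $t\colon\Omega\to V^{\N}$ is constant on each fiber. The shifts form an abelian group.

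Call a bijection $\phi$ of $\Omega$ \emph{verbal} if every coordinate of $\phi^{\pm1}(a)$ is a fixed word in the coordinates of $a$ and elements of $H$. Such a map permutes the fibers. Since $V$ is abelian and normal, for $v\in V^{\N}$ we have $\phi(va)=\mu(v)\phi(a)$, where $\mu$ is an endomorphism of $V^{\N}$ that depends only on the fiber of $a$. It follows that verbal bijections normalize the group of shifts. The maps $\theta$ and $\lambda_u$ are verbal, and $\lambda_v$ is a shift for $v\in V$. Hence $K_B$ acts by shifts, which proves (1).

For (2), we first check that
\begin{equation}
\label{eq:K}
K=K_DK_B.
\end{equation}
Let $k\in K$. By (T2) we can write $k=dq$ with $d\in D$ and $q\in Q$. In $L/K=L(H/V)$, the image of $d$ fixes the base edge, so it is trivial by (T2) for $H/V$. The image of $q$ is then trivial too. The free product decompositions of $D$ and $B$, for $H$ and for $H/V$, now give $d\in K_D$ and $q\in K_B$.

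A \emph{turn} is a pair $\tau=(f,f')$ of consecutive oriented edges. By (T2), there are unique $d\in D$ and $h\in H$ such that the reverse of $f$ is $de$ and $f'=dh_0e$. We call $\ell(\tau):=h$ the \emph{label} of $\tau$. The group $D$ preserves labels. An automorphism of $T$ that preserves labels and fixes $e$ is trivial. Hence an element of $L^+$ that preserves all labels lies in $DY$.

Labels give a second system of coordinates on the paths from $o$. To a path we assign the sequence $b\in\Omega$ for which the first edge is $b(1)_0\,e$ and the $m$th turn has label $b(m+1)$. If this path is $p_0(\Psi b)$, then
\[
\Psi\big(b(1),b(2),\dots\big)=\Big(b(1),\ \theta\,\Psi\big(b(2),b(3),\dots\big)\Big).
\]
By induction on the coordinate, $\Psi$ is verbal. So $K_B$ acts by shifts in the new coordinates as well.

For $g\in K$, set $\psi_g(\tau):=\ell(g\tau)\ell(\tau)^{-1}$. Suppose first that $g\in K_B$. Since $g$ acts as a shift, $\psi_g$ takes values in $V$. Moreover, it takes the same value on the $m$th turns of any two paths from $o$ whose new coordinates agree modulo $V$. We claim that
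\begin{equation}
\label{eq:invariant}
\psi_g(k\tau)=\psi_g(\tau)\qquad\text{for all $k\in K$ and all turns $\tau$.}
\end{equation}
By (\ref{eq:K}), there are two cases to consider. If $k\in K_B$, compare a path containing $\tau$ with its image under $k$. If $k=dv_0d^{-1}$ with $d\in D$ and $v\in V$, choose a path that makes a turn at the vertex $do$ and later makes the turn $\tau$. This is possible because backtracking is allowed. Apply $k$ to the part of the path after that visit to $do$. The label at $do$ changes from an element $h^{-1}h'$ to $h^{-1}vh'$, and the other labels are unchanged. This proves (\ref{eq:invariant}).

If instead $g\in K_D$, then $\psi_g=1$. For arbitrary $g,g'\in K$ we have
\[
\psi_{gg'}(\tau)=\psi_g(g'\tau)\,\psi_{g'}(\tau).
\]
It follows from (\ref{eq:K}) that $\psi_g$ is $V$-valued and satisfies (\ref{eq:invariant}) for every $g\in K$. Thus $g\mapsto\psi_g$ is a homomorphism to an abelian group. We conclude that $[K,K]$ preserves labels, which proves (2).
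\end{proof}

\begin{corollary}
\label{cor:index2}
If $H$ has an abelian subgroup of index at most $2$, then $A^{(3)}$ and $B^{(3)}$ commute.
\end{corollary}

\begin{proof}
Take $V$ to be this subgroup. Then $B/K_B$ is trivial or infinite dihedral, so $B^{(2)}\le K_B$. By Proposition~\ref{prop:abelian}(1), we have $B^{(3)}\le Y$ and hence $A^{(3)}\le Y^*$. Now apply Lemma~\ref{lem:commute}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

We induct on the derived length of $H$. If $H=1$, then $G$ is cyclic. Otherwise, let $V$ be the last nontrivial term of the derived series of $H$, and define $K\le L(H)$ as above.

The element $x^{-1}h$ is conjugate to $(xh^{-1})^{-1}$. So $L$ has an automorphism that fixes $H$ and inverts $x$. It preserves $D$ and $K$. It exchanges $A$ with $B$, and therefore $Y$ with $Y^*$. Applying this automorphism and conjugation by $x^{-1}$ to Proposition~\ref{prop:abelian}(2), we find that $K^{(1)}$ lies in each of
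\[
DY,\qquad DY^*,\qquad (x^{-1}Dx)Y^*,\qquad (x^{-1}Dx)Y.
\]

Now pass to the images of these subgroups under $L\to G$, keeping their names. Modulo $Y$, the group $K^{(j+1)}$ lies in both $D^{(j)}$ and $x^{-1}D^{(j)}x$. These commute by hypothesis, so $K^{(j+2)}\le Y$. In the same way $K^{(j+2)}\le Y^*$. Lemma~\ref{lem:commute} gives $K^{(j+3)}=1$. The quotient $G/K$ satisfies the hypotheses of the theorem, and the image of $H$ in it has smaller derived length. Hence $G/K$ is solvable, and so is $G$. \qed

\section{Ranks two and three}
\label{sec:small}

We use the same letters for elements of $F_n$ and their images in quotients. Two facts will be used repeatedly. A primitive element of a free factor of $F_n$ is primitive in $F_n$. Also, if $F_n=F'*\langle x\rangle$, then $hxh'$ is primitive for all $h,h'\in F'$.

\subsection{A nilpotent subgroup of $G_2$}

Bou-Rabee and Hooper showed, with the help of a computer, that $G_2$ is virtually nilpotent \cite[Section 4]{BH}. We need a particular form of their result, which we derive directly.

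Let $x,z$ be a basis of $F_2$. In $G_2$, set
\[
z_j:=x^jzx^{-j},\qquad \alpha_k:=z_0^kz_1^k,\qquad \beta_k:=z_3^kz_0^k,\qquad s:=[z,x]^2.
\]
Let $N$ be the subgroup generated by all the $\alpha_k$ and $\beta_k$.

\begin{lemma}
\label{lem:rank2}
In $G_2$, we have that
\begin{enumerate}
\item conjugation by $x^2$ inverts every $\alpha_k$ and every $\beta_k$;
\item $s=\alpha_1\alpha_2^{-1}\alpha_3$, and this element is central;
\item $N$ is a nilpotent normal subgroup whose index divides $16$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $(z^kx)^4=1$ reads $z_0^kz_1^kz_2^kz_3^k=1$. Hence $\beta_k=z_2^{-k}z_1^{-k}$, and
\begin{equation}
\label{eq:xaction}
x\beta_kx^{-1}=\alpha_k,\qquad x\alpha_kx^{-1}=\beta_k^{-1}.
\end{equation}
This proves (1). Since $G_2$ is a quotient of $L(\langle z\rangle)$, Proposition~\ref{prop:central} and Lemma~\ref{lem:commute} show that every $\alpha_k$ commutes with every $\beta_l$.

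Expanding the products gives
\[
\alpha_1\alpha_2^{-1}\alpha_3=(z_0z_1^{-1})^2=s,\qquad \beta_1\beta_2^{-1}\beta_3=(z_2^{-1}z_1)^2.
\]
The element $zx^2$ is primitive, so $(z_0z_2)^2=1$. Write $z_0z_2=\alpha_1z_1^2\beta_1^{-1}$. Since $\alpha_1$ commutes with $\beta_1$ and $z_1^4=1$, we obtain
\[
1=(\alpha_1z_1^2\beta_1^{-1})^2=(\alpha_1z_1^2)^2(z_1^2\beta_1^{-1})^2=s\,(z_1^{-1}z_2)^2.
\]
Thus $s=\beta_1\beta_2^{-1}\beta_3=x^{-1}sx$. The automorphism exchanging $x$ and $z$ inverts $s$, so $s$ also commutes with $z$. This proves (2).

We have $z\alpha_kz^{-1}=\alpha_{k+1}\alpha_1^{-1}$ and $z^{-1}\beta_kz=\beta_1^{-1}\beta_{k+1}$. Together with (\ref{eq:xaction}), these show that $N$ is normal. In $G_2/N$ we have $xzx^{-1}=z^{-1}$, so the order of $G_2/N$ divides $16$. Modulo $\langle s\rangle$, part (2) gives $\alpha_2=\alpha_3\alpha_1$. Conjugating by $x^2$ and inverting gives $\alpha_2=\alpha_1\alpha_3$. So the $\alpha_k$ commute modulo $\langle s\rangle$, and likewise for the $\beta_k$. Therefore $N/\langle s\rangle$ is abelian and $N$ is nilpotent.
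\end{proof}

\subsection{Solvability of $G_3$}

\begin{proposition}
\label{prop:solvable}
The group $G_3$ is solvable.
\end{proposition}

\begin{proof}
Let $x,y,z$ be a basis of $F_3$. The relations $y^4=(z^2)^2=(yz^2)^4=1$ show that $\langle y,z^2\rangle\le G_3$ is a quotient of the orientation-preserving $(2,4,4)$ triangle group. This is the group $\Delta$ of all maps $w\mapsto i^kw+b$ of $\mathbb C$ with $b\in\Z[i]$. Here $y$ corresponds to $w\mapsto iw$, and $z^2$ corresponds to $w\mapsto 1-w$.

Let $M\le G_3$ be the image of the subgroup $\{w\mapsto\pm w+b\}$. Then $M$ contains $y^2$ and $z^2$, is normalized by $y$, and has an abelian subgroup of index at most $2$. Conjugating $w\mapsto\pm iw+b$ by translations changes $b$ by arbitrary multiples of $1+i$. So every element of $yM$ is conjugate in $\langle y,z^2\rangle$ to $y^{\pm1}$ or $(yz^2)^{\pm1}$. In particular, it is the image of a primitive element $a$ of the free group on $y,z$. For such an $a$, the element $x^2a$ is primitive in $F_3$. Setting $t=x^2y$, we conclude that
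\[
(tm)^4=1\qquad\text{for all } m\in M.
\]

We may therefore map $L(M)$ to $G_3$, sending its extra generator to $t$. The images of $A$ and $B$ are
\[
\overline A=\langle M,x^2Mx^{-2}\rangle\qquad\text{and}\qquad \langle M,y^{-1}x^{-2}Mx^2y\rangle=y^{-1}\overline Ay.
\]
The group $\overline A$ has index at most $2$ in $\langle M,x^2\rangle$, and the latter contains
\[
E:=\langle x^2,y^2,z^2\rangle.
\]
Thus $E^{(1)}\le\overline A$. By Corollary~\ref{cor:index2}, the subgroups $E^{(4)}$ and $y^{-1}E^{(4)}y$ commute.

We now apply Theorem~\ref{thm:criterion} three times. Adjoining $y$ to the dihedral group $\langle x^2,z^2\rangle$ shows that $\langle x^2,y,z^2\rangle$ is solvable. Adjoining $x$ to $\langle y,z^2\rangle$ then shows that $\langle x,y,z^2\rangle$ is solvable. Finally, adjoining $z$ to $\langle x,y\rangle$ shows that $G_3$ is solvable.
\end{proof}

\section{Proving the main theorem}
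\label{sec:main}

\subsection{The inductive step}

\begin{proposition}
\label{prop:step}
Let $n\ge3$, let $R$ be a characteristic subgroup of $F_n$ containing $\PP_n$, and let $G=F_n/R$. If the image in $G$ of a free factor of rank $n-1$ is nilpotent, then $G$ is a finite $2$-group.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_{n-1},x$ be a basis of $F_n$, and let $H=\langle y_1,\dots,y_{n-1}\rangle\le G$. The group $\Aut(F_n)$ acts on $G$ and is transitive on bases, so $H$ is nilpotent. Since its generators have order dividing $4$, it is a finite $2$-group. We induct on its class $r$. If $r\le1$, then $y_1$ and $y_2$ commute. By symmetry any two basis elements commute, and the conclusion follows.

Suppose that $r\ge2$. The central subgroup $\gamma_r(H)$ of $H$ is generated by the commutators
\[
w=[y_{i_1},y_{i_2},\dots,y_{i_r}]\qquad\text{with } i_1\ne i_2.
\]
We claim that the normal closure in $G$ of each such $w$ is nilpotent.

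The group $G$ is a quotient of $L(H)$. Let $G^+$, $\overline Y$ and $\overline Y{}^*$ be the images of $L^+$, $Y$ and $Y^*$. Let $C$ be the normal closure of $w$ in $G^+$, and let $C^*=xCx^{-1}=x^{-1}Cx$. The normal closure of $w$ in $G$ is $CC^*$.

We first show that $C$ and $C^*$ commute. Define $b\in B$ by the same commutator as $w$, taking every occurrence of $y_{i_1}$ in $H_3$ and every other letter in $H_0$. Then $b\in\gamma_r(B)$. Its image in $H_0\times H_3$ is trivial, because the image of its innermost commutator is trivial. By Proposition~\ref{prop:mixed}, we have $b\in Y$. The image of $b$ in $G$ is $\phi(w)$, where $\phi\in\Aut(F_n)$ sends $y_{i_1}$ to $x^{-1}y_{i_1}x$ and fixes the other basis elements. Since $\phi$ preserves $G^+$ and fixes $x$, we get
\[
\phi(C)\le\overline Y\qquad\text{and}\qquad\phi(C^*)\le\overline Y{}^*.
\]
So $C$ and $C^*$ commute by Lemma~\ref{lem:commute}.

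Next we use that $w$ is central in $H$. For $g\in G^+$, Proposition~\ref{prop:central} shows that $w_0w_1$ commutes with $gw_3w_0g^{-1}$. Here $w_0=w\in C$, while $w_1,w_3\in C^*$. Since $C$ and $C^*$ commute, this says that
\[
[w,\,gwg^{-1}]\cdot[w_1,\,gw_3g^{-1}]=1.
\]
Hence $[w,gwg^{-1}]\in C\cap C^*$, and $C/(C\cap C^*)$ is abelian. As $C\cap C^*$ is central in $C$, the group $C$ is nilpotent. So is the product $CC^*$ of commuting nilpotent groups, which proves the claim.

Let $J\le G$ be generated by the images of all the commutators $w$ under $\Aut(F_n)$. By the claim, $J$ is a product of nilpotent normal subgroups. It is therefore locally nilpotent, by Fitting's theorem. It is generated by elements of $2$-power order, so it is a locally finite $2$-group. The group $G/J$ satisfies the hypotheses of the proposition with smaller class, so it is a finite $2$-group. Then $J$ is finitely generated, and hence finite.
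\end{proof}

\subsection{Odd torsion in rank three}

Since $G_2$ is not nilpotent, Proposition~\ref{prop:step} does not apply directly to $G_3$. We will use the following lemma, in which the notation is that of Lemma~\ref{lem:rank2}.

\begin{lemma}
\label{lem:cocycle}
Let $p$ be an odd prime, and let $i\in\Fbar$ satisfy $i^2=-1$. Suppose that $G_2$ acts linearly on a finite-dimensional $\Fbar$-vector space $V$ through a finite $2$-group. Let $\delta\colon G_2\to V$ be a cocycle with
\[
\delta(z)=0,\qquad \delta(x)=u,\qquad zu=iu.
\]
Then $x^{-1}u$ has zero component in the $i$-eigenspace of $z$.
\end{lemma}

\begin{proof}
By Maschke's theorem we may assume that $V$ is irreducible, and we may also assume that $u\ne0$. Then $s$ acts as a scalar. If $N$ acts trivially, then $zx^{-1}u=x^{-1}z^{-1}u=-ix^{-1}u$, and we are done. Otherwise $N$ has no nonzero fixed vector, since it is normal.

Consider the affine action $g\colon v\mapsto gv+\delta(g)$. It is defined over a finite field, so the image of $N$ is a finite nilpotent group. The translations in this image form its Sylow $p$-subgroup. They commute with its Sylow $2$-subgroup, so they are translations by $N$-fixed vectors and must be trivial. Thus $N$ acts affinely through a finite $2$-group. Averaging gives a fixed point $v$, which is unique. By normality, $v$ is fixed by the affine action of all of $G_2$. In terms of the linear action,
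\[
zv=v,\qquad xv=v-u.
\]

In particular $v\ne0$, so $u$ and $v$ span a $z$-invariant plane $\Pi$. The element $z_1$ fixes $xv=v-u$, and hence
\[
\alpha_k(v-u)=v-i^ku.
\]
So $\Pi$ is spanned by $v-u$ and $\alpha_1(v-u)$. Since $\alpha_3\alpha_1=s\alpha_2$, the element $\alpha_3$ maps both of these vectors into $\Pi$. As $\alpha_3=z^{-1}z_1^{-1}$, it follows that $z_1$ preserves $\Pi$.

Representations of finite $2$-groups over $\Fbar$ are monomial. So $\langle z,z_1\rangle$ permutes a pair of distinct lines in $\Pi$. The trace of $z$ on $\Pi$ is $1+i\ne0$, so $z$ does not exchange them. They are therefore the eigenlines spanned by $u$ and by $v$. Since $z_1$ fixes $v-u$, it either acts trivially on $\Pi$ or exchanges $v$ and $-u$. In both cases $z_1^2u=u$, which means that $z^2$ fixes $x^{-1}u$.
\end{proof}

\begin{proposition}
\label{prop:base}
The group $G_3$ is a finite $2$-group.
\end{proposition}

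\begin{proof}
Suppose not. By Proposition~\ref{prop:solvable}, there is a largest $j$ for which $G_3/G_3^{(j)}$ is a finite $2$-group. The abelian group $G_3^{(j)}/G_3^{(j+1)}$ is finitely generated and is not a finite $2$-group. So it remains nontrivial modulo $p$th powers, for some odd prime $p$. We obtain a finite quotient $G$ of $G_3$ by a characteristic subgroup, together with a nontrivial elementary abelian normal $p$-subgroup $V$, such that $G/V$ is a $2$-group.

Let $x,y,z$ be a basis of $F_3$, and let $H=\langle y,z\rangle\le G$. By Proposition~\ref{prop:step}, the group $H$ is not nilpotent. Hence
\[
U:=H\cap V
\]
is nontrivial. We write $V$ additively, with $G$ acting by conjugation. Let $S\subseteq H$ be the image of the set of primitive elements of the free group on $y,z$. We make three observations.
\begin{itemize}
\item[(a)] \emph{For $a\in S$, the element $a^2$ acts on $U$ as $-1$.} Choose a surjection $G_2\to H$ taking the generator $x$ of Lemma~\ref{lem:rank2} to $a$. The image of $N$ is nilpotent and has $2$-power index, so it is the direct product of $U$ and a $2$-group. Projecting to $U$, we see from Lemma~\ref{lem:rank2}(1) that $U$ is generated by elements inverted by $a^2$.

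\item[(b)] \emph{For $h\in H$ and $u\in U$, we have}
\begin{equation}
\label{eq:norm}
u+xh\,u+xhxh\,u+h^{-1}x^{-1}u=0.
\end{equation}
Indeed, the group elements $xh$ and $uxh$ are both images of primitive elements, so both have trivial fourth power.

\item[(c)] \emph{For $a\in S$, let $G_2$ act on $V$ through the homomorphism $f\colon G_2\to G$ given by $z\mapsto a$ and $x\mapsto x$. For each $u\in U$ there is a cocycle $\delta\colon G_2\to V$ with $\delta(z)=0$ and $\delta(x)=u$.} The pair $a,ux$ lifts to part of a basis of $F_3$. So there is also a homomorphism $f'\colon G_2\to G$ given by $z\mapsto a$ and $x\mapsto ux$. Take $\delta(g)=f'(g)f(g)^{-1}$.
\end{itemize}
All three statements remain true after tensoring $U$ and $V$ with $\Fbar$, and we now do so.

Let $\Phi\le G/V$ be the image of $\langle a^2: a\in S\rangle$. By (a), it acts on $U$ through a nontrivial character $\varepsilon\colon\Phi\to\{\pm1\}$. Both $\Phi$ and $\varepsilon$ are invariant under conjugation by $H$. The projections
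\[
e_+=\frac1{|\Phi|}\sum_{h\in\Phi}h,\qquad e_-=\frac1{|\Phi|}\sum_{h\in\Phi}\varepsilon(h)h
\]
of $V$ therefore commute with $H$. Define $\xi\colon U\to V$ by $\xi(u)=e_-x^{-1}u$.

We claim that $\xi=0$. Let $a\in S$, and let $u\in U$ be an eigenvector of $a$. By (a), its eigenvalue $i$ is a square root of $-1$. Since $a^2=-1$ on the image of $e_-$, the vector $\xi(u)$ lies in the sum of the $i$-eigenspace and the $(-i)$-eigenspace of $a$. Its component in the first is zero, by (c) and Lemma~\ref{lem:cocycle}. The eigenvectors of $a$ span $U$, so
\[
a\,\xi=-\xi\,a\qquad\text{for all } a\in S.
\]
Taking $a=y$ and $a=z$ gives $yz\,\xi=\xi\,yz$. Taking $a=yz$ gives $yz\,\xi=-\xi\,yz$. Since $p$ is odd, the claim follows.

For $h\in\Phi$, multiplying (\ref{eq:norm}) by $\varepsilon(h)$ gives
\[
\varepsilon(h)u+xu+xhx\,u+\varepsilon(h)h^{-1}x^{-1}u=0.
\]
Averaging over $\Phi$, we obtain $xu+xe_+xu+\xi(u)=0$. Thus $u=-e_+xu$, and so $u$ is fixed by $\Phi$. By (a), this forces $u=0$. This contradicts the nontriviality of $U$.
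\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The case $n=3$ is Proposition~\ref{prop:base}. For $n\ge4$, the image in $G_n$ of a free factor of rank $n-1$ is a quotient of $G_{n-1}$. By induction it is a finite $2$-group, and hence nilpotent. Proposition~\ref{prop:step} now shows that $G_n$ is a finite $2$-group. \qed

\section{Primitive homology and stable groups}
\label{sec:applications}

\subsection{Proof of Corollary~\ref{cor:homology}}

The subgroup $R$ contains the fourth power of every primitive element. So $\PP_n\le R$, and the image of $\PP_n$ in $H_1(R;\Z)$ lies in $H_1^{\mathrm{prim}}(R;\Z)$. Therefore $H_1(R;\Z)/H_1^{\mathrm{prim}}(R;\Z)$ is a quotient of $R/\PP_n\le G_n$. By Theorem~\ref{thm:main}, it is a finite $2$-group. \qed

\subsection{Proof of Corollary~\ref{cor:stable}}

We refer to \cite{Poizat} for the basic theory of generic types. We also use the following results.
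\begin{enumerate}
\item Every subgroup of a stable group satisfies the minimal condition on centralizers, and every nilpotent subgroup lies in a definable nilpotent subgroup \cite{Poizat}.
\item A periodic locally nilpotent group with the minimal condition on centralizers is nilpotent-by-finite \cite{Bryant}.
\item In a nilpotent stable group, an equation that holds generically holds identically \cite{Jaber}.
\end{enumerate}

Let $G$ be the given group, which we may take to be sufficiently saturated. Let $a_1,a_2,\dots$ be independent realizations of its unique generic type. Nielsen transformations take tuples of independent generic elements to tuples of independent generic elements. So every primitive word in $a_1,\dots,a_n$ is generic and has trivial fourth power. By Theorem~\ref{thm:main}, the group $\Gamma=\langle a_1,a_2,\dots\rangle$ is a locally finite $2$-group.

By (1) and (2), some finite index subgroup $\Gamma_0\le\Gamma$ lies in a definable nilpotent subgroup $G_0\le G$. Infinitely many of the $a_j$ lie in a single left coset of $\Gamma_0$. Group them into disjoint pairs $a_j,a_k$. The elements $a_j^{-1}a_k$ then form an infinite independent set of generic elements, all lying in $G_0$. By stability, the formula defining $G_0$ belongs to the nonforking extension of the generic type. Hence $G_0$ has finite index, and $G_0=G$ by connectedness. So $G$ is nilpotent, and (3) shows that it satisfies $x^4=1$ identically. \qed

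\end{document}
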